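\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE\bf $\cA$-quasiconvexity at the boundary:\\[4pt]
a short proof of the lower semicontinuity criterion}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
\begin{minipage}{14cm}
\footnotesize
{\bf Abstract.}
Kr\"amer, Kr\"omer, Kru\v z\'\i k and Path\'o characterized the weak lower semicontinuity of $u\mapsto\int_\Om h(x,u)\md x$ in $L^p$, for signed integrands and under a constant-rank constraint $\cA$, by $\cA$-quasiconvexity together with a condition at the boundary. We give a short, self-contained proof of their theorems, both for asymptotically $\cA$-free and for $\cA$-free sequences. It consists in cutting the sequence into finitely many pieces with disjoint supports and applying one of the two hypotheses to each piece. It uses no Young or DiPerna--Majda measures, no decomposition lemma and no differentiation of measures, and it works on every bounded open set. An example shows that the limit defining the recession function must be understood uniformly in $x$.
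\end{minipage}
\end{center}

\section{Introduction}

This note concerns the weak lower semicontinuity in $L^p(\Om;\R^m)$, $1<p<\infty$, of
\begin{equation}\label{eq:I}
I(u):=\int_\Om h(x,u(x))\md x
\end{equation}
along sequences with $\cA u_k=0$, or with $\cA u_k\to0$ in $W^{-1,p}$, where $\cA$ is a first-order operator of constant rank. For $h\ge0$, Fonseca and M\"uller \cite{FM} showed that the decisive property is $\cA$-quasiconvexity. If the negative part of $h$ grows like $|u|^p$, energy can also be lost through concentrations at $\partial\Om$. For gradients, this effect goes back to Meyers \cite{Me}. It was characterized by Kr\"omer \cite{Kr} and is tied to the quasiconvexity at the boundary of Ball and Marsden \cite{BMa}; see the survey \cite{BK}.

For general $\cA$, the characterization is due to Kr\"amer, Kr\"omer, Kru\v z\'\i k and Path\'o \cite[Theorems 4.2 and 4.5]{KKKP}. Besides $\cA$-quasiconvexity of $h$, it requires the recession function $h_\infty$ to be $\cA$-quasiconvex at the boundary, in one of two senses depending on the class of sequences. Their proof separates oscillations from concentrations by the decomposition lemma of \cite{FM} and a reduction theorem of Fonseca and Kru\v z\'\i k \cite{FK}. It then represents the concentrations by DiPerna--Majda measures, treats those in $\Om$ by the structure theorems of \cite{FK}, and treats those on $\partial\Om$ by Lebesgue--Besicovitch differentiation.

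We show that all these steps can be omitted. Suppose that $v_k\wto0$, $\cA v_k\to0$, and $|v_k|^p$ converges weakly* to a measure $\mu$. If $\mu(\partial E)=0$, then also $\cA(\chi_Ev_k)\to0$ (Lemma~\ref{lem:cut}). We may therefore cut $v_k$ along a finite partition into small sets without losing the constraint, and the integral splits exactly into the contributions of the pieces. A piece inside $\Om$ is close to a periodic $\cA$-free field, to which the definition of $\cA$-quasiconvexity applies. A piece at $\partial\Om$ is either small or a test function for the boundary condition. At no point does it matter whether a piece oscillates or concentrates. Apart from basic functional analysis and the Rellich and Poincar\'e inequalities and embeddings, the only result we quote is Mikhlin's multiplier theorem.

The ingredients have a history. Freezing the integrand on small sets goes back to Morrey \cite{Mo}. Cutting off where a limit measure has no mass is a standard device, which is applied to the concentrating part in \cite{FK,KKKP}. Covering the boundary by finitely many balls and splitting a sequence accordingly occurs for gradients in \cite{Kr} and in $BV$ in \cite{BKK}. The projection in Lemma~\ref{lem:proj} is that of \cite[Lemma 2.14]{FM}; see also \cite{Mu}. The alternative ``small or admissible'' and the concentrating test sequences are taken from \cite{KKKP}. Closest in spirit is the work of Guerra and Rai\c t\u a \cite[Theorem C]{GR}, who prove lower semicontinuity for signed integrands without Young measures. Their result carries a weight that vanishes near $\partial\Om$, so it does not address the boundary condition. What we add is the observation that one sharp partition, applied to the whole sequence, handles the interior and the boundary together.

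Section~\ref{sec:prelim} fixes the setting and contains three lemmas, and Section~\ref{sec:qcb} recalls the boundary conditions. The main results, Theorems~\ref{thm:asympt} and~\ref{thm:free}, are proved in Section~\ref{sec:link}. Section~\ref{sec:remarks} comments on the hypotheses. Two of the lemmas are standard and are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $1<p<\infty$ and $\Om\subset\R^n$ is bounded and open. We put $Q:=(-\frac12,\frac12)^n$, and ``periodic'' means $\mathbb Z^n$-periodic. None of the notions below is affected by a dilation, so we assume that $\bar\Om\subset\frac12Q$. For an open set $D$, the space $W^{-1,p}(D)$ is the dual of $W_0^{1,p'}(D)$, where $p'=p/(p-1)$. Target spaces are omitted from the notation. We write $|E|$ for the Lebesgue measure of $E$ and $\chi_E$ for its characteristic function.

\subsection{The operator $\cA$ and $\cA$-quasiconvexity}

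Given matrices $A^{(1)},\dots,A^{(n)}\in\R^{d\times m}$, let
\[
\cA u:=\sum_{i=1}^nA^{(i)}\partial_iu,\qquad \bA(\xi):=\sum_{i=1}^n\xi_iA^{(i)} .
\]
We assume that the rank of $\bA(\xi)$ is the same for all $\xi\in\R^n\setminus\{0\}$. A field $u$ is \emph{$\cA$-free} if $\cA u=0$ in the sense of distributions.

\begin{definition}[\cite{FM}]
A continuous function $f:\R^m\to\R$ with $|f|\le C(1+|\cdot|^p)$ is \emph{$\cA$-quasiconvex} if $f(s)\le\int_Qf(s+\varphi(x))\md x$ for all $s\in\R^m$ and all periodic $\cA$-free $\varphi\in L^p_{\rm loc}(\R^n)$ with mean zero.
\end{definition}

The rank condition enters only through the following lemma, which is proved in Appendix~\ref{app:proj}.

\begin{lemma}[projection]\label{lem:proj}
For every $w\in L^p(\R^n)$ vanishing outside $\frac12Q$, there is a periodic $\cA$-free field $\Pi w\in L^p_{\rm loc}(\R^n)$ such that
\[
\int_Q\Pi w\md x=\int_Qw\md x,\qquad \|w-\Pi w\|_{L^p(Q)}\le C\|\cA w\|_{W^{-1,p}(\R^n)},
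\]
with $C$ independent of $w$.
\end{lemma}

We call a sequence $\{v_k\}$ \emph{null on} an open set $D$ if $v_k\wto0$ in $L^p(D)$ and $\cA v_k\to0$ in $W^{-1,p}(D)$. Such a sequence is always extended by zero outside $D$.

\begin{lemma}[cutting]\label{lem:cut}
Let $\{v_k\}$ be null on $D$, and suppose that $|v_k|^p\md x$ converges weakly* to a measure $\mu$ on $\R^n$. If $E$ is a bounded Borel set with $\mu(\partial E)=0$, then $\{\chi_Ev_k\}$ is null on $D$. If moreover $\bar E\subset D$, it is null on $\R^n$.
\end{lemma}

\begin{proof}
Weak convergence is clear. Put $G:=D$ for the first assertion and $G:=\R^n$ for the second. Let $\eta$ be a standard mollification of $\chi_E$ at scale $t>0$. For the second assertion, take $t$ so small that $\eta\in C_c^\infty(D)$. Then
\[
\cA(\eta v_k)=\eta\,\cA v_k+\bA(\nabla\eta)v_k\to0\quad\text{in }W^{-1,p}(G).
\]
Indeed, the first term tends to zero because multiplication by $\eta$ is bounded from $W^{1,p'}_0(G)$ to $W_0^{1,p'}(D)$. The second is supported in a fixed ball and tends to zero weakly in $L^p$, so Rellich's theorem applies to it.

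The function $\chi_E-\eta$ is bounded by $1$ and vanishes outside the compact set $N_t:=\{\dist(\cdot,\partial E)\le t\}$. Since $\cA:L^p(G)\to W^{-1,p}(G)$ is bounded,
\[
\limsup_{k\to\infty}\|\cA(\chi_Ev_k)\|_{W^{-1,p}(G)}\le C\limsup_{k\to\infty}\|v_k\|_{L^p(N_t)}\le C\mu(N_t)^{1/p},
\]
with $C$ independent of $t$. Finally, $\mu(N_t)\to\mu(\partial E)=0$ as $t\to0$.
\end{proof}

\subsection{Weak lower semicontinuity}

Let $h,h_\infty:\bar\Om\times\R^m\to\R$ be continuous, with $h_\infty(x,ts)=t^ph_\infty(x,s)$ for $t\ge0$. We assume that $h_\infty$ is the \emph{recession function} of $h$, that is, $(h(x,s)-h_\infty(x,s))/|s|^p\to0$ as $|s|\to\infty$, uniformly in $x$. Equivalently, for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{eq:rec}
|h(x,s)-h_\infty(x,s)|\le\eps|s|^p+C_\eps\qquad\text{on }\bar\Om\times\R^m.
\end{equation}
In particular, $|h(x,s)|\le C(1+|s|^p)$. In \cite{KKKP} the limit is written for each fixed $x$. It is uniform for the integrands covered by the DiPerna--Majda representation used there, and without uniformity the theorems are false; see Example~\ref{ex:uniform}.

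\begin{definition}
The functional \eqref{eq:I} is \emph{weakly lower semicontinuous along asymptotically $\cA$-free sequences} if $\liminf_kI(u_k)\ge I(u)$ whenever $u_k\wto u$ in $L^p(\Om)$ and $\cA u_k\to0$ in $W^{-1,p}(\Om)$. It is \emph{weakly lower semicontinuous along $\cA$-free sequences} if this holds whenever $u_k\wto u$ in $L^p(\Om)$ and $\cA u_k=0$ in $\Om$.
\end{definition}

In both situations $\cA u=0$, so $\{u_k-u\}$ is null on $\Om$. The next lemma is proved in Appendix~\ref{app:cont}.

\begin{lemma}[uniform continuity]\label{lem:cont}
For every $\eps>0$ there are $\rho_\eps>0$ and $C_\eps$ such that
\begin{equation}\label{eq:cont}
|h(x,s)-h(y,t)|\le\eps(1+|s|^p)+C_\eps|s-t|^p
\end{equation}
for all $s,t\in\R^m$ and all $x,y\in\bar\Om$ with $|x-y|\le\rho_\eps$.
\end{lemma}

We use the same $C_\eps$ in \eqref{eq:rec} and \eqref{eq:cont}. Integrating \eqref{eq:cont} shows that $I$ is uniformly continuous on bounded subsets of $L^p(\Om)$. Likewise, for fixed $y$, the functional $w\mapsto\int_Qh(y,w)\md x$ is uniformly continuous on bounded subsets of $L^p(Q)$. The last integral is also continuous in $y$. Hence, if $h(y,\cdot)$ is $\cA$-quasiconvex for almost every $y\in\Om$, it is so for every $y\in\Om$.

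\section{The two notions of $\cA$-quasiconvexity at the boundary}\label{sec:qcb}

The following conditions are \cite[Definitions 3.1 and 3.2]{KKKP}. We state them together because they differ only in the set $G$ on which $\cA w$ is measured.

\begin{definition}\label{def:qcb}
Let $x_0\in\partial\Om$ and $G\in\{\R^n,\Om\}$. Suppose that for each $\eps>0$ one can find $\delta,\alpha>0$ such that
\begin{equation}\label{eq:qcb}
\int_\Om h_\infty(x,w)+\eps|w|^p\md x\ge0
\end{equation}
for all $w\in L^p(\R^n)$ with compact support in $B(x_0,\delta)$ that satisfy
\begin{equation}\label{eq:adm}
\|\cA w\|_{W^{-1,p}(G)}<\alpha\|w\|_{L^p(\Om)}.
\end{equation}
Then $h_\infty$ is called \emph{$\cA$-quasiconvex at the boundary} ($\cA$-qcb) at $x_0$ if $G=\R^n$, and \emph{strongly $\cA$-qcb} at $x_0$ if $G=\Om$.
\end{definition}

If \eqref{eq:adm} fails, then $\|w\|_{L^p(\Om)}\le\alpha^{-1}\|\cA w\|_{W^{-1,p}(G)}$. Since $|h_\infty(x,s)|\le C|s|^p$, the condition therefore implies
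\begin{equation}\label{eq:qcb2}
\int_\Om h_\infty(x,w)+\eps|w|^p\md x\ge-C\alpha^{-p}\|\cA w\|^p_{W^{-1,p}(G)}
\end{equation}
for \emph{every} $w\in L^p(\R^n)$ with compact support in $B(x_0,\delta)$.

\section{Link to weak lower semicontinuity}\label{sec:link}

\subsection{Sufficiency and necessity}

The two propositions below treat both classes of sequences at once.

\begin{proposition}\label{prop:suff}
Let $h(x,\cdot)$ be $\cA$-quasiconvex for almost every $x\in\Om$. Let $D$ be open, and assume that either
\begin{itemize}
\item[(a)] $D=\Om$ and $h_\infty$ is strongly $\cA$-qcb at every point of $\partial\Om$, or
\item[(b)] $D\supset\bar\Om$ and $h_\infty$ is $\cA$-qcb at every point of $\partial\Om$.
\end{itemize}
Then $\liminf_kI(u+v_k)\ge I(u)$ for every $u\in L^p(\Om)$ and every sequence $\{v_k\}$ that is null on $D$.
\end{proposition}

\begin{proof}
Put $G:=\Om$ in case (a) and $G:=\R^n$ in case (b).

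\smallskip\noindent\emph{Step 1: normalization.}
Since $I$ is uniformly continuous on bounded sets, it suffices to consider $u\in C(\bar\Om)$. The integrand $h(x,u(x)+s)-h(x,u(x))$ is then continuous and $\cA$-quasiconvex in $s$. By \eqref{eq:cont}, it has the same recession function $h_\infty$. Replacing $h$ by this integrand, we may assume that $u=0$ and $h(\cdot,0)=0$. We pass to a subsequence along which $I(v_k)$ tends to its lower limit and $|v_k|^p\md x$ converges weakly* to a finite measure $\mu$.

\smallskip\noindent\emph{Step 2: the partition.}
Fix $\eps>0$. Choose $\rho\in(0,\rho_\eps]$ so small that
\[
S:=\{x\in\Om:\dist(x,\partial\Om)<\rho\}\quad\text{satisfies}\quad C_\eps|S|\le\eps .
\]
This is possible because these sets decrease to the empty set as $\rho\to0$. Around each $y\in\bar\Om$, choose an open ball $B$ of radius less than $\rho$ with $\mu(\partial B)=0$; the last requirement excludes only countably many radii. If $y\in\Om$, take $B$ so small that $\bar B\subset\Om$. If $y\in\partial\Om$, take it so small that $\bar B\subset B(y,\delta)$, with $\delta=\delta(y,\eps)$ from Definition~\ref{def:qcb}, and in case (b) also $\bar B\subset D$.

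Finitely many of these balls $B_1,\dots,B_N$, with centers $y_1,\dots,y_N$, cover $\bar\Om$. The sets $E_j:=B_j\setminus\bigcup_{i<j}B_i$ are disjoint and cover $\bar\Om$, and $\mu(\partial E_j)=0$. We claim that for each $j$, as $k\to\infty$,
\begin{equation}\label{eq:piece}
\int_{E_j\cap\Om}h(x,v_k)\md x\ge-2\eps\int_{E_j\cap\Om}(1+|v_k|^p)\md x-C_\eps|E_j\cap S|+o(1).
\end{equation}
Summing over $j$ then gives
\[
\lim_kI(v_k)\ge-2\eps\sup_k\int_\Om(1+|v_k|^p)\md x-\eps ,
\]
and the proposition follows as $\eps\to0$. To prove \eqref{eq:piece}, fix $j$ and put $w_k:=\chi_{E_j}v_k$.

\smallskip\noindent\emph{Step 3: interior pieces.}
Let $y_j\in\Om$ and $f:=h(y_j,\cdot)$. By Lemma~\ref{lem:cut}, $\{w_k\}$ is null on $\R^n$. Hence $\int_Qw_k\md x\to0$, and $w_k-\Pi w_k\to0$ in $L^p(Q)$ by Lemma~\ref{lem:proj}. Using $f(0)=0$, uniform continuity and the $\cA$-quasiconvexity of $f$, we obtain
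\[
\int_{E_j}f(v_k)\md x=\int_Qf(w_k)\md x=\int_Qf(\Pi w_k)\md x+o(1)\ge f\Big(\int_Qw_k\md x\Big)+o(1)=o(1).
\]
By \eqref{eq:cont}, $h(x,v_k)\ge f(v_k)-\eps(1+|v_k|^p)$ on $E_j$. This gives \eqref{eq:piece}.

\smallskip\noindent\emph{Step 4: boundary pieces.}
Let $y_j\in\partial\Om$. By Lemma~\ref{lem:cut}, $\cA w_k\to0$ in $W^{-1,p}(G)$. Hence \eqref{eq:qcb2}, applied to $w_k$, yields
\[
\int_{E_j\cap\Om}h_\infty(x,v_k)+\eps|v_k|^p\md x\ge o(1).
\]
By \eqref{eq:rec}, $h(x,v_k)\ge h_\infty(x,v_k)-\eps|v_k|^p-C_\eps$. Since $E_j\cap\Om\subset S$, we get \eqref{eq:piece} again.
\end{proof}

\begin{proposition}\label{prop:nec}
Suppose that $I$ is weakly lower semicontinuous along
\begin{itemize}
\item[(a)] asymptotically $\cA$-free sequences, or
\item[(b)] $\cA$-free sequences.
\end{itemize}
Then $h(y,\cdot)$ is $\cA$-quasiconvex for every $y\in\Om$. At every point of $\partial\Om$, the function $h_\infty$ is strongly $\cA$-qcb in case (a), and $\cA$-qcb in case (b).
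\end{proposition}

\begin{proof}
Again put $G:=\Om$ in case (a) and $G:=\R^n$ in case (b). Let $s\in\R^m$, and let $w_k\in L^p(\R^n)$ vanish outside $\frac12Q$, with $w_k\wto0$ in $L^p(\Om)$ and $\cA w_k\to0$ in $W^{-1,p}(G)$. Then
\begin{equation}\label{eq:test}
\liminf_{k\to\infty}I(s+w_k)\ge I(s).
\end{equation}
In case (a), this is the hypothesis. In case (b), apply the hypothesis to $s+\Pi w_k$ and use that $w_k-\Pi w_k\to0$ in $L^p(\Om)$. We test \eqref{eq:test} with two sequences.

\smallskip\noindent\emph{Oscillation.}
Let $\varphi\in L^p_{\rm loc}(\R^n)$ be periodic and $\cA$-free with mean zero, and put $v_k(x):=\varphi(kx)$ on $\Om$. Recall that $F(k\,\cdot)\wto\int_QF\md x$ in $L^1(\Om)$ for every periodic $F\in L^1_{\rm loc}(\R^n)$. Thus $\{v_k\}$ is null on $\Om$, and the weak* limit of $|v_k|^p\md x$ is a multiple of Lebesgue measure on $\Om$. Given $y\in\Om$ and $\eps>0$, take a ball $B$ centered at $y$, of radius at most $\rho_\eps$, with $\bar B\subset\Om$. By Lemma~\ref{lem:cut}, \eqref{eq:test} applies to $w_k:=\chi_Bv_k$. Together with \eqref{eq:cont}, it gives
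\begin{align*}
0&\le\liminf_{k\to\infty}\frac1{|B|}\int_Bh(x,s+v_k)-h(x,s)\md x\\
&\le\int_Qh(y,s+\varphi)\md x-h(y,s)+\eps\Big(2+|s|^p+\int_Q|s+\varphi|^p\md x\Big).
\end{align*}
Letting $\eps\to0$, we see that $h(y,\cdot)$ is $\cA$-quasiconvex.

\smallskip\noindent\emph{Concentration.}
Suppose that the condition in Definition~\ref{def:qcb} fails at $x_0\in\partial\Om$ for some $\eps>0$. Taking $\delta=\alpha=1/k$ and normalizing, we find $w_k$ supported in $B(x_0,1/k)$ with
\[
\|w_k\|_{L^p(\Om)}=1,\qquad\|\cA w_k\|_{W^{-1,p}(G)}<\frac1k,\qquad\int_\Om h_\infty(x,w_k)\md x<-\eps .
\]
The supports shrink to $x_0$ and $p>1$, so $w_k\wto0$ in $L^p(\Om)$, and \eqref{eq:test} applies with $s=0$. But \eqref{eq:rec}, used with $\eps/2$, gives
\[
I(w_k)-I(0)=\int_{\Om\cap B(x_0,1/k)}h(x,w_k)-h(x,0)\md x\le-\frac\eps2+2C_{\eps/2}\,|B(x_0,1/k)| ,
\]
which contradicts \eqref{eq:test}.
\end{proof}

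\subsection{Asymptotically $\cA$-free sequences}

We obtain \cite[Theorem 4.2]{KKKP}.

\begin{theorem}\label{thm:asympt}
Let $\Om\subset\R^n$ be bounded and open, let $1<p<\infty$, and let $\cA$ have constant rank. Let $h\in C(\bar\Om\times\R^m)$ have a continuous recession function $h_\infty$ in the sense of \eqref{eq:rec}. Then $I$ is weakly lower semicontinuous along asymptotically $\cA$-free sequences if and only if
\begin{itemize}
\item[(i)] $h(x,\cdot)$ is $\cA$-quasiconvex for almost every $x\in\Om$, and
\item[(ii)] $h_\infty$ is strongly $\cA$-qcb at every $x_0\in\partial\Om$.
\end{itemize}
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:nec}(a). For sufficiency, apply Proposition~\ref{prop:suff}(a) to $v_k:=u_k-u$.
\end{proof}

\subsection{Genuinely $\cA$-free sequences}

\begin{definition}[{\cite[Definition 4.3]{KKKP}}]
The set $\Om$ is an \emph{$\cA$-free extension domain} if there are an open set $\Om'\supset\bar\Om$ and a bounded linear map $\mathcal E$ from the $\cA$-free fields in $L^p(\Om)$ to the $\cA$-free fields in $L^p(\Om')$ such that $\mathcal Eu=u$ on $\Om$.
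\end{definition}

The second result is \cite[Theorem 4.5]{KKKP}.

\begin{theorem}\label{thm:free}
In the setting of Theorem~\ref{thm:asympt}, let $\Om$ be an $\cA$-free extension domain. Then $I$ is weakly lower semicontinuous along $\cA$-free sequences if and only if
\begin{itemize}
\item[(i)] $h(x,\cdot)$ is $\cA$-quasiconvex for almost every $x\in\Om$, and
\item[(ii)] $h_\infty$ is $\cA$-qcb at every $x_0\in\partial\Om$.
\end{itemize}
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:nec}(b). For sufficiency, let $u_k\wto u$ be $\cA$-free. Bounded linear maps preserve weak convergence, so $v_k:=\mathcal E(u_k-u)$ is null on $\Om'$. Apply Proposition~\ref{prop:suff}(b) with $D=\Om'$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Hypotheses that were not used}

In \cite{KKKP}, the set $\Om$ is a domain with $|\partial\Om|=0$. Neither connectedness nor this condition was needed above. The field $u$ in Proposition~\ref{prop:suff} need not be $\cA$-free, and the extension property plays no role in the necessity part of Theorem~\ref{thm:free}.

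\subsection{Uniformity of the recession limit}

Conditions (i) and (ii) are no longer sufficient, in either theorem, if $h_\infty(x,\cdot)$ is only required to be the recession function of $h(x,\cdot)$ for each fixed $x$. This happens even if $h$ and $h_\infty$ are continuous and $h$ has $p$-growth. We modify the familiar example of determinants concentrating at the boundary, cf.\ \cite{BMu}.

\begin{example}\label{ex:uniform}
Let $n=p=2$, let $\cA$ be the row-wise curl on $\R^{2\times2}$-valued fields, and let $\Om=(0,\frac18)\times(-\frac18,\frac18)$. This is an $\cA$-free extension domain, since potentials can be extended. For $t\ge0$, put $\theta_0(t):=t^2$ and
\[
\theta_x(t):=t^2-(t-|x|^{-1/2})_+^2+(t-|x|^{-2})_+^2\qquad(x\in\bar\Om\setminus\{0\}).
\]
Each $\theta_x$ is convex and nondecreasing, with $0\le\theta_x(t)\le t^2$. The integrand $h(x,s):=\det s+\theta_x(|s|)$ is continuous on $\bar\Om\times\R^{2\times2}$ and polyconvex in $s$, so (i) holds. For each fixed $x$, its recession function is $\det s+|s|^2\ge0$, so (ii) holds in both versions.

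Choose $\psi=(\psi_1,\psi_2)\in C_c^\infty(B(0,1);\R^2)$ with $\psi_1=\partial_2\psi_2$ not identically zero on $\{x_1=0\}$. Integration by parts gives
\[
c:=\int_{\{x_1>0\}}\det\nabla\psi\md x=-\int_\R\psi_1(0,x_2)^2\md x_2<0 .
\]
The curl-free fields $u_k(x):=k(\nabla\psi)(kx)$ tend to zero weakly in $L^2(\Om)$. For large $k$, we have $|u_k|\le Ck\le|x|^{-2}$ on their support, and hence $\theta_x(|u_k|)\le2|x|^{-1/2}|u_k|$. Therefore
\[
I(u_k)\le c+Ck\int_{B(0,1/k)}|x|^{-1/2}\md x\longrightarrow c<0=I(0).
\]
\end{example}

\appendix
\section{Appendix}

\subsection{The projection}\label{app:proj}

We use the periodic form of Mikhlin's theorem; see \cite[Chapter IV, \S3]{St} and \cite[Chapter VII, \S3]{SW}. It states the following. If $M$ is smooth and positively $0$-homogeneous on $\R^n\setminus\{0\}$ and $1<p<\infty$, then the operator that multiplies the Fourier coefficient $\hat F(\xi)$ by $M(\xi)$ for $\xi\in\mathbb Z^n\setminus\{0\}$, and by $0$ for $\xi=0$, is bounded on $L^p(Q)$.

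\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Fix $\zeta\in C_c^\infty(Q)$ with $\zeta=1$ on $\frac12Q$. If $\phi:\R^n\to\R^d$ is smooth and periodic with mean $\bar\phi$, Poincar\'e's inequality gives
\[
\Big|\sum_i\int_QA^{(i)}w\cdot\partial_i\phi\md x\Big|=\big|\langle\cA w,\zeta(\phi-\bar\phi)\rangle\big|\le C\|\cA w\|_{W^{-1,p}(\R^n)}\|\nabla\phi\|_{L^{p'}(Q)} .
\]
By the Hahn--Banach theorem, the sum on the left equals $\sum_i\int_QF_i\cdot\partial_i\phi\md x$ for certain $F_i$ with $\|F_i\|_{L^p(Q)}\le C\|\cA w\|_{W^{-1,p}(\R^n)}$. In terms of Fourier coefficients on $Q$, this means that $\bA(\xi)\hat w(\xi)=\sum_i\xi_i\hat F_i(\xi)$.

Since the rank is constant, the orthogonal projection $P(\xi)$ onto $\ker\bA(\xi)$ is smooth in $\xi\ne0$. Hence so is the pseudoinverse $\bA^\dagger=(\bA^{T}\bA+P)^{-1}\bA^{T}$, which is homogeneous of degree $-1$ and satisfies $\bA^\dagger\bA=\mathrm{Id}-P$. Mikhlin's theorem, applied to the multipliers $\xi_i\bA^\dagger(\xi)$, provides $r$ with $\|r\|_{L^p(Q)}\le C\sum_i\|F_i\|_{L^p(Q)}$, $\hat r(0)=0$ and
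\[
\hat r(\xi)=\sum_i\xi_i\bA^\dagger(\xi)\hat F_i(\xi)=(\mathrm{Id}-P(\xi))\hat w(\xi)\qquad(\xi\ne0).
\]
The function $r$ is real-valued because $P$ is real and even. Let $\Pi w$ be the periodic extension of $w-r$ from $Q$. It has the same mean as $w$. Its other Fourier coefficients $P(\xi)\hat w(\xi)$ lie in $\ker\bA(\xi)$, so it is $\cA$-free.
\end{proof}

\subsection{Uniform continuity}\label{app:cont}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Suppose that the lemma fails for some $\eps>0$. Then there are $x_k,y_k,s_k,t_k$ with $|x_k-y_k|\le1/k$ and
\[
\Delta_k:=|h(x_k,s_k)-h(y_k,t_k)|>\eps(1+|s_k|^p)+k|s_k-t_k|^p .
\]
The growth bound gives $\Delta_k\le C(1+|s_k|^p+|s_k-t_k|^p)$, so $|s_k-t_k|=o(1+|s_k|)$. If a subsequence of $\{s_k\}$ is bounded, then $\Delta_k\to0$ along it, because $h$ is uniformly continuous on compact sets. Otherwise $|s_k|\to\infty$. Then \eqref{eq:rec} and the uniform continuity of $h_\infty$ on compact sets give
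\[
\frac{\Delta_k}{|s_k|^p}=\Big|h_\infty\Big(x_k,\frac{s_k}{|s_k|}\Big)-h_\infty\Big(y_k,\frac{t_k}{|s_k|}\Big)\Big|+o(1)\to0 .
\]
Both cases contradict $\Delta_k>\eps(1+|s_k|^p)$.
\end{proof}

\end{document}
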